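# One Kink per Odd Ring: a proof of the universal entanglement law of weakly frustrated chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** An antiferromagnetic ring with an odd number of sites is believed to behave as an ordered background carrying one delocalized domain wall. From this picture Giampaolo, Ramos and Franchini obtained a universal law for the entanglement entropy, since supported by solvable limits and numerical data. We prove both the picture and the law for every translation-invariant finite-range chain with gapped order of period two. The hypotheses concern only the infinite chain, and no integrability, small parameter, internal symmetry or quasiparticle ansatz is used. We obtain the whole entanglement spectrum, for any number of intervals and for every momentum eigenstate whose excitation energy stays below the bulk gap. In dimerized chains the Rényi excess, unlike the von Neumann one, turns out not to be universal. The law can fail at the threshold energy and for order of period three.

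## 1. Introduction

A gapped system is expected to forget its boundary conditions within a few correlation lengths. An ordered system can evade this expectation, because its pattern must fit the whole sample. The simplest example is an antiferromagnet on a ring of odd length $N$. Neither alternating pattern closes, so a domain wall, or kink, must be present, and translation invariance spreads it around the ring.

Giampaolo, Ramos and Franchini [1] proposed that this weak frustration leaves a universal trace in the entanglement entropy (EE) of a block of $R=rN$ sites:

$$S_A\simeq S_A^{un}-r\log r-(1-r)\log(1-r),\tag{1}$$

where $S_A^{un}$ is the unfrustrated value. They derived (1) from a conjectured single-particle form of the reduced density matrix and tested it numerically.

Similar terms are known for a variational soliton of the Majumdar–Ghosh chain [2], for quasiparticles of free field theories [3], and for Ising kinks [4,5]. The closest later work is by Torre *et al.* [6]. They computed Rényi entropies of one and two intervals near the classical Ising point, and extended the result across the Ising phase by an approximate quasi-adiabatic argument and by numerics. A 2026 review [7] describes the additive structure exemplified by (1) as numerically well supported but without an analytical proof.

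There are two obstacles to a proof. An interacting chain does not conserve the number of domain walls, so the presence of a single kink has to be derived. Moreover, the odd ring is gapless, so the area law [8] does not apply, and a component of small norm could still carry a large entropy. In this work we overcome both, using only the properties that define the ordered phase.

## 2. Weakly Frustrated Spin Chains

Consider sites of dimension $d$ and a Hermitian operator $\Phi$ acting on the sites $0,\dots,w$. Let $\tau$ be the unit translation and write $O_x=\tau^x(O)$. The ring Hamiltonian is

$$H_N=\sum_{x\in\mathbb Z_N}\Phi_x ,$$

with lowest eigenvalue $E_N$. We write $H$ for the formal sum over $\mathbb Z$.

We say that the chain has *gapped order of period two* if the infinite chain has two distinct states $\omega_0,\omega_1$, exchanged by $\tau$, with the following properties.

**(A1) Bulk gap.** There is $g>0$ such that $\omega_s(a^\dagger[H,a])\ge g\,\big(\omega_s(a^\dagger a)-|\omega_s(a)|^2\big)$ for all local $a$.

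**(A2) No competing phase.** The mixture $\bar\omega=\frac12(\omega_0+\omega_1)$ is the only translation-invariant state of minimal energy density.

We assume (A1) and (A2) throughout and call $\omega_0,\omega_1$ the *vacua*. Their index is read modulo 2, so that $\omega_s(O_x)=\omega_{s+x}(O)$.

The model studied in [1] is

$$H_N=\sum_l\Big[\tfrac{1+\gamma}2\sigma^x_l\sigma^x_{l+1}+\tfrac{1-\gamma}2\sigma^y_l\sigma^y_{l+1}+\Delta\,\sigma^z_l\sigma^z_{l+1}-h\,\sigma^z_l\Big].\tag{2}$$

Our hypotheses express that it lies in its gapped antiferromagnetic phase. They can be verified in the following cases, where our results are therefore unconditional.

1. Model (2) with $\Delta=0$, $\gamma\ne0$, $|h|<1$. The ground states were classified in [9], and the gap is that of the free-fermion solution.
2. Model (2) in an open neighborhood of the factorizing surface [10] $\sqrt{h^2+\gamma^2}=1+2\Delta$, $\gamma\neq0$ (Section 5.6). This region contains arbitrarily large $\Delta$, and its generic point is non-integrable [11].
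3. The Majumdar–Ghosh chain, whose two dimerized ground states and gap were established in [12].

The odd ring itself has been understood in special cases. Dong *et al.* [13] solved the Ising ring and found a gapless band and a linearly decaying correlation function. Datta and Kennedy [14] constructed one-kink states by a convergent expansion at strong anisotropy. Our first theorem describes the general case.

Fix $g'$ with $0\le g'<g$. A *low-lying state* is a normalized eigenvector of $H_N$ with eigenvalue $E\le E_N+g'$. A *low-lying momentum state* is in addition an eigenvector of the translation. Every nondegenerate ground state is of this kind, and every ground space has a basis of such states.

Let "cut $c$" denote the bond $(c,c+1)$. Cuts $c_1<\dots<c_n<c_{n+1}=c_1+N$ divide the ring into arcs $I_j=(c_j,c_{j+1}]$ of lengths $L_j=r_jN$. The number $n\ge2$ is fixed. By $o(1)$ we mean an error that vanishes as $\min_jL_j\to\infty$, uniformly in the state and in the cuts.

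**Theorem 1 (one kink).** *For odd $N$, every low-lying momentum state can be written as*

$$\psi=\sum_{j=1}^n\sum_{s=0,1}\psi_{j,s}+o(1),$$

*with mutually orthogonal $\psi_{j,s}$. On the complement $(c_{j+1},c_j+N]$ of $I_j$, the reduced density matrix of $\psi_{j,s}$ equals $r_j/2$ times that of the vacuum $\omega_{s+c_{j+1}}$, up to $o(1)$ in trace norm.*

Thus all the excitation lies in one arc, chosen with probability equal to its relative length. The proof also shows that any local order parameter, with $\omega_s(O)=(-1)^s m_O$, obeys

$$\langle O_0O_R\rangle_\psi=(-1)^R\,m_O^2\Big(1-\frac{2R}N\Big)+o(1).\tag{3}$$

The Ising behavior found in [13] therefore holds in the whole class.

## 3. The Entanglement Entropy

Take $n=2m$, let $A=I_1\cup I_3\cup\dots\cup I_{2m-1}$, and let $B$ be its complement. The reduced density matrix $\rho_A$ defines

$$S_A=-\mathrm{tr}\,\rho_A\log\rho_A,\qquad S_A^{(\alpha)}=\frac{\log\mathrm{tr}\,\rho_A^\alpha}{1-\alpha}.$$

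We first control the small eigenvalues of $\rho_A$.

**Theorem 2 (bounded entanglement).** *For every $m$ there are $C,\kappa>0$ with the following property. For every $N$, every low-lying state and every union $A$ of $m$ arcs, the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $\rho_A$ satisfy*

$$\sum_{i>D}\lambda_i\le C\,D^{-\kappa}\qquad(D\ge1).$$

To state the main result, let $\lambda^{(s)}$ be the list of Schmidt weights of $\omega_s$ across cut $0$ of the infinite chain, and let $S_s$ be its entropy.

Attach to each cut a label $\mu_i\in\mathbb Z_2$, which records the vacuum seen from that cut, with $\mu_{n+1}=\mu_1$. Call $I_j$ *neutral* if $\mu_{j+1}=\mu_j+L_j$ modulo 2, and *charged* otherwise. Summing around the ring shows that the number of charged arcs has the parity of $N$. For odd $N$, let $\mu(j,s)$ be the unique string with $\mu_{j+1}=s$ in which only $I_j$ is charged.

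**Theorem 3 (universal law).** *Let $\psi$ be a low-lying momentum state. Up to $o(1)$ in the $\ell^1$ distance between ordered lists, the spectrum of $\rho_A$ is*

$$\bigoplus_{j=1}^{2m}\bigoplus_{s=0,1}\frac{r_j}2\bigotimes_{i=1}^{2m}\lambda^{(\mu_i(j,s))}\quad(N\text{ odd}),\qquad\quad\bigoplus_{s=0,1}\frac12\bigotimes_{i=1}^{2m}\lambda^{(s+c_i)}\quad(N\text{ even}).\tag{4}$$

*The entropies of these lists are finite and give $S_A$ up to $o(1)$. The same holds for $S_A^{(\alpha)}$ for every $\alpha>1/(1+\kappa)$. In particular, even rings have $S_A=S_A^{un}+o(1)$ with $S_A^{un}=\log2+m(S_0+S_1)$, while odd rings have*

$$\boxed{\,S_A=S_A^{un}-\sum_{j=1}^{2m}r_j\log r_j+o(1).\,}\tag{5}$$

We note three consequences.

1. For $m=1$, eq. (5) is the law (1). It holds at every momentum and throughout the energy window.

2. If an on-site symmetry exchanges the vacua, then $\lambda^{(0)}=\lambda^{(1)}$. The Rényi excess over the even ring is then $(1-\alpha)^{-1}\log\sum_jr_j^\alpha$. This proves that the one- and two-interval formulas of [6] hold away from the classical point, and extends them to any $m$.

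3. In general the Rényi excess is not universal. Put $z_s=\sum_i(\lambda^{(s)}_i)^\alpha$ and $\chi=2z_0z_1/(z_0^2+z_1^2)$. For a block of $R=rN$ sites, eq. (4) gives the excess over the same block in an even ring as
$$\frac1{1-\alpha}\log\big[(1-r)^\alpha+\chi^{\pm1}r^\alpha\big]+o(1),$$
with the upper sign for even $R$. The Majumdar–Ghosh vacua have weights $(1)$ and $(\frac12,\frac12)$, so $\chi=4/5$ at $\alpha=2$.

The proofs rest on one construction. We place an auxiliary infinite chain, in a vacuum state, next to the ring, and exchange a neutral arc between them. The two seams can be repaired locally, so the exchange almost conserves energy. The ring can release at most $g'$, while exciting the auxiliary chain costs at least $g$. The auxiliary chain therefore remains in its vacuum, and the arc it received must have contained only vacuum.

## 4. Discussion and Conclusions

We have derived the single-particle description of odd rings, and its entanglement law, from the bulk gap and the absence of competing phases. Three elementary examples show the limits of the statement.

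**Definite momentum is needed in Theorems 1 and 3.** The classical Ising ring ($\gamma=1$, $\Delta=h=0$) has product ground states.

**The energy window cannot be enlarged.** In the same ring $g=4$, and configurations with three kinks have energy exactly $E_N+g$. Place the kinks about $N/3$ apart and sum over translations. Each half of the ring always contains a kink, so each configuration of a half occurs in at most three terms. The largest Schmidt weight is then $O(1/N)$, and $S_A\ge\log N-O(1)$.

**Period two is needed.** Take classical variables $n_x\in\mathbb Z_3$, with bond energies $0,1,3$ for $n_{x+1}-n_x=1,2,0$ respectively. This chain satisfies the period-three analogues of (A1) and (A2). For $N\equiv1$ modulo 3, its ground states contain two walls at arbitrary positions. Summing the translates of a nearly antipodal pair gives a zero-momentum ground state with half-ring entropy at least $\log N-O(1)$.

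Our proof uses compactness and gives no rate of convergence, so the $1/N$ corrections fitted in [1] remain unproved. It also does not locate the phase boundaries of (2). Outside the regions listed in Section 2, (A1) and (A2) are hypotheses.

Several of our tools have precedents. Gapped states are cut and reglued in Hastings's torus trick [15], and time averages serve as energy filters in [8]. Combining a filter with low-rank approximation is the strategy of [16], which requires a gap of the finite system. The localization of the interaction-picture evolution is due to Osborne [17]. A recent preprint on low-energy states of spin chains [18] is known to us only by its title, so we cannot exclude an overlap with Lemma 4 below.

## 5. Supplementary Material: Proofs

### 5.1 Preliminaries

Let $(\mathcal H_s,\Omega_s,K_s)$ be the GNS space, vector and Hamiltonian of $\omega_s$. A *contraction* is an operator of norm at most one. We use the following known facts.

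- **Purity and clustering [19].** (A1) means $K_s\ge g(1-|\Omega_s\rangle\langle\Omega_s|)$, and it implies that $\omega_s$ is pure. Pure states cluster: for local $a$, $\omega_s(aa')-\omega_s(a)\omega_s(a')\to0$ uniformly over contractions $a'$ supported far from $a$. Spatial averages therefore distinguish the vacua, and their representations are inequivalent.
- **Kaplansky's density theorem [19].** In a finite direct sum of inequivalent irreducible representations, every block-diagonal contraction is a strong limit of local contractions.
- **Split property [20].** For a pure ground state of a finite-range chain obeying (A1), and for any cut $c$, one has $\mathcal H_s=\mathcal H_{\le c}\otimes\mathcal H_{>c}$. Each half-line algebra acts irreducibly on its factor. This defines $\lambda^{(s)}$.
- **Lieb–Robinson bound [21].** Under a bounded finite-range interaction, a local operator evolved for time $t$ is within $Ce^{v|t|-R}$ of an operator supported within distance $R$ of its original support.

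Shift $\Phi$ so that $\bar\omega(\Phi)=0$, and put $b=w\|\Phi\|$. Let $H_I$ be the sum of the terms contained in an arc $I$. Tiling the line with a ground state of $H_I$ and averaging over translations gives a state of nonnegative energy density, so $H_I\ge-b$. Using $\bar\omega$ on $N$ consecutive sites as a trial state gives $E_N\le b$.

Say that a unit vector $u$ has *bounded energy* if $\langle H_N\rangle_u\le E_N+g+1$. Since $\|H_N-H_I-H_{I^c}\|\le2b$, such a vector satisfies

$$\langle H_I\rangle_u\le4b+g+1\quad\text{for every arc }I.\tag{6}$$

**Lemma 1.** *For local $O$ and $\delta>0$ there is $M$ such that*

$$\Big|\frac1M\sum_{y=x+1}^{x+M}\langle O_y\rangle_u-\bar\omega(O)\Big|\le\delta$$

*for all $N\ge2M$, all $x$, and all $u$ of bounded energy. In particular, $\langle O_x\rangle_\psi\to\bar\omega(O)$ as $N\to\infty$ for low-lying momentum states.*

*Proof.* Otherwise take counterexamples with $M\to\infty$. A subsequence of the averaged states converges on all local operators to a translation-invariant state $\nu$ with $\nu(O)\ne\bar\omega(O)$. By (6), $\nu(\Phi)\le0$. This contradicts (A2). ∎

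**Lemma 2.** *Let $Y=(c_1,c_2]\cup\dots\cup(c_{2m-1},c_{2m}]\subset\mathbb Z$. As all distances between cuts diverge, the spectrum of the density matrix $\rho^s_Y$ of $\omega_s$ on $Y$ approaches $\bigotimes_i\lambda^{(s+c_i)}$ in $\ell^1$.*

*Proof.* Fix the parities of the cuts and an integer $k\ge2$. On $\mathcal H_s^{\otimes k}$, let $U_i$ cyclically permute the $k$ factors $\mathcal H_{>c_i}$, forwards for odd $i$ and backwards for even $i$. The product of the $U_i$ cyclically permutes the copies of $Y$. In the vector $\Omega_s^{\otimes k}$ we therefore have

$$\langle U_{2m}\cdots U_1\rangle=\mathrm{tr}(\rho_Y^s)^k,\qquad\langle U_i\rangle=\sum_l\big(\lambda_l^{(s+c_i)}\big)^k .$$

By Kaplansky's theorem and periodicity, there are contractions $a_i$ with $\|(U_i-a_i)\Omega_s^{\otimes k}\|\le\delta$, supported within a $\delta$-dependent distance of $c_i$. For distant cuts, $U_j$ commutes with $a_i$ when $j>i$. We can thus replace $U_1,U_2,\dots$ in turn by $a_1,a_2,\dots$, with total error at most $2m\delta$. Clustering factorizes $\langle a_1\cdots a_{2m}\rangle$. Letting $\delta\to0$ gives $\mathrm{tr}(\rho^s_Y)^k\to\prod_i\langle U_i\rangle$.

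The $l$-th eigenvalue is at most $1/l$. Hence any pointwise limit of the ordered spectra has the same moments of all orders $k\ge2$ as the claimed list, and so coincides with it. Pointwise convergence of probability vectors to a probability vector implies $\ell^1$ convergence. ∎

### 5.2 Exchanging an arc with the vacuum

Take two copies of the infinite chain, with formal Hamiltonian $\mathbf H=H\otimes1+1\otimes H$. Let $\beta$ be the automorphism exchanging the copies on one of the half-lines $x>0$ or $x\le0$. It changes only the terms of $\mathbf H$ that cross cut $0$. Thus $V=\beta(\mathbf H)-\mathbf H$ is local, and $\beta(V)=-V$. Put $\Xi=\Omega_s\otimes\Omega_s$ and $\Xi'=\Omega_{s+1}\otimes\Omega_s$.

**Lemma 3 (repairing a seam).** *For either half-line, either $s$, and every $\varepsilon>0$, there is a local contraction $a$ on the doubled chain with*

$$\|[\mathbf H,a]+Va\|\le\varepsilon,\qquad\|a\Xi\|^2\ge1-\varepsilon^2,\qquad\|a\Xi'\|\le\varepsilon .$$

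*Proof.* By the split property, $\beta$ is implemented on $\mathcal H_s\otimes\mathcal H_s$ by the unitary involution $U$ that exchanges the two half-line factors. Let $\mathbf K=K_s\otimes1+1\otimes K_s$. The operators $U\mathbf KU$ and $\mathbf K+V$ generate the same dynamics in an irreducible representation, so $U\mathbf KU=\mathbf K+V+e$ for a constant $e$. Conjugating again by $U$ gives $2e=0$. Therefore

$$(\mathbf K+V)\,U\Xi=0.\tag{7}$$

By Kaplansky's theorem, choose a local contraction $a_0$ with $\|a_0\Xi-U\Xi\|\le\delta$ and $\|a_0\Xi'\|\le\delta$. For a large interval $\Lambda$, define the local contraction

$$a_\Lambda=\frac1T\int_0^Te^{it(\mathbf H_\Lambda+V)}\,a_0\,e^{-it\mathbf H_\Lambda}\,dt .$$

Integrating a total derivative gives $\|[\mathbf H_\Lambda,a_\Lambda]+Va_\Lambda\|\le2/T$.

By the Dyson series and the Lieb–Robinson bound, $a_\Lambda$ converges in norm to a quasi-local $a_\infty$ as $\Lambda\uparrow\mathbb Z$. Its commutator with the at most $2w$ terms crossing the boundary of $\Lambda$ therefore tends to zero.

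In each of the two representations, $a_\infty$ is given by the same integral with the GNS Hamiltonian in place of $\mathbf H_\Lambda$. These Hamiltonians annihilate $\Xi$ and $\Xi'$. With (7), this gives $\|a_\infty\Xi-U\Xi\|\le\delta$ and $\|a_\infty\Xi'\|\le\delta$. Now take $\delta$ small, $T=4/\varepsilon$, and $a=a_\Lambda$ with $\Lambda$ large. ∎

We next define local measurements of the labels. Average, over many even translates, a Hermitian local observable that distinguishes the vacua. By clustering, a spectral projector $P^0$ of this average and its complement $P^1=1-P^0$ satisfy $\omega_s(P^s)\ge1-\varepsilon^2$. We call $P^s_x$ a *probe* at $x$. On $\Omega_{s'}$, both $P^s$ and $P^{s+k}_k$ act as $\delta_{ss'}$ up to an error $\varepsilon$. Hence

$$\bar\omega\big((P^s-P_k^{s+k})^2\big)\le4\varepsilon^2\quad\text{for every }k.\tag{8}$$

Summing over the four operators $a$ of Lemma 3, define a positive local operator on a single chain:

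$$\Gamma=\sum(\mathrm{id}\otimes\omega_s)\big[(a^\dagger a-P^s\otimes1)^2\big],\qquad\bar\omega(\Gamma)\le16\varepsilon^2.\tag{9}$$

The bound holds because $a^\dagger a$ and $P^s\otimes1$ both fix $\Xi$ and both annihilate $\Xi'$, up to errors $\varepsilon$.

Choose an integer $\ell\ge1/\varepsilon$ such that $P^s$ and all the operators $a$ and $V$ are supported in $[-\ell+w,\ell-w]$.

**Lemma 4 (neutral arcs are empty).** *Let $4\ell\le y-x\le N-4\ell$, $Q=P^s_xP_y^{s+y-x}$ and $X=(x+\ell,y-\ell)$. For every unit vector $u$ on the ring, every $E\le E_N+g'$, and every contraction $O$ supported in $X$,*

$$\big|\langle QO\rangle_u-\langle Q\rangle_u\,\omega_{s+x}(O)\big|\le C\Big(\varepsilon+\|(H_N-E)u\|+\langle\Gamma_x+\Gamma_y\rangle_u^{1/2}\Big),$$

*where $C$ depends only on $g-g'$.*

*Proof.* Number the sites of the ring by $N$ consecutive integers containing $[x-\ell,y+\ell]$. Add an auxiliary chain in the vacuum $\Omega=\Omega_{s+x}$, and put $G=H_N-E+K_{s+x}$.

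Let $U$ exchange the sites $(x,y]$ of the ring with those of the auxiliary chain. Let $a_x$ be the translate to $x$ of the operator of Lemma 3 for the right half-line and label $s$. Let $a'_y$ be the translate to $y$ of the one for the left half-line and label $s+y-x$. With the corresponding seam terms, $UGU=G+V_x+V'_y$. The contraction $W=Ua_xa'_y$ therefore obeys

$$[G,W]=U\Big\{\big([G,a_x]+V_xa_x\big)a'_y+a_x\big([G,a'_y]+V'_ya'_y\big)\Big\}.$$

Thus $\|[G,W]\|\le2\varepsilon$, whatever the length of the arc, and

$$\|GW(u\otimes\Omega)\|\le2\varepsilon+\|(H_N-E)u\|.$$

The projector $1\otimes(1-|\Omega\rangle\langle\Omega|)$ commutes with $G$, and $G\ge g-g'$ on its range. Hence there is a ring vector $u'$, with $\|u'\|\le1$, such that

$$\big\|a_xa'_y(u\otimes\Omega)-U(u'\otimes\Omega)\big\|\le\frac{2\varepsilon+\|(H_N-E)u\|}{g-g'} .$$

We compare the expectations of $O\otimes1$ in these two vectors. In the second it equals $\|u'\|^2\omega_{s+x}(O)$, because $U$ moves $O$ to the auxiliary chain. In the first it equals $\langle O\,a_x^\dagger a_x\,a_y'^\dagger a'_y\rangle_{u\otimes\Omega}$. By the definition of $\Gamma$, this differs from $\langle QO\rangle_u$ by at most $\langle\Gamma_x\rangle_u^{1/2}+\langle\Gamma_y\rangle_u^{1/2}$. Finally, the case $O=1$ allows us to replace $\|u'\|^2$ by $\langle Q\rangle_u$. ∎

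### 5.3 Proof of Theorem 1 and of eq. (3)

It suffices to treat sequences of states and cuts with $\min_jL_j\to\infty$, along which the $r_j$ converge and the parities of the cuts are fixed. We write $\approx$ for equality up to an error that vanishes when $\limsup_N$ is taken first and $\varepsilon\to0$ afterwards.

By Lemma 1 and (9), the right side of Lemma 4 is $\approx0$ for $u=\psi$. By Lemma 1 and (8), probes can be moved:

$$P_x^s\psi\approx P_{x+k}^{s+k}\psi\quad\text{for any }k\text{ independent of }N.\tag{10}$$

Probes at different cuts commute, so (10) also applies inside their products.

**Exactly one arc is charged.** Put $P_\mu=\prod_iP^{\mu_i}_{c_i}$ and

$$\phi_{j,s}=P^s_{c_{j+1}}P_{c_j}^{s+L_j+1}\psi .$$

This is the sum of $P_\mu\psi$ over the strings in which $I_j$ is charged and $\mu_{j+1}=s$. Since $N$ is odd, the complement of $I_j$ is then neutral. Move the two probes by $4\ell$ into $I_j$, and apply Lemma 4 with $x=c_{j+1}-4\ell$ and $y=c_j+N+4\ell$. We obtain

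$$\langle\phi_{j,s}|O|\phi_{j,s}\rangle\approx\|\phi_{j,s}\|^2\,\omega_{s+c_{j+1}}(O),\tag{11}$$

uniformly over contractions $O$ supported in $[c_{j+1}-2\ell,\,c_j+N+2\ell]$.

Apply (11) to the probes at the remaining cuts. They return the labels of this vacuum, so

$$\phi_{j,s}\approx\psi_{j,s}:=P_{\mu(j,s)}\psi .$$

Every string has a charged arc, so every $P_\mu\psi$ is an orthogonal component of some $\phi_{j,s}$. Strings with several charged arcs therefore have weight $\approx0$, and $\psi\approx\sum_{j,s}\psi_{j,s}$.

**The weights are $r_j/2$.** Translating both probes by one site leaves $\|\phi_{j,s}\|$ unchanged, and by (10) it flips both labels. Hence

$$\|\phi_{j,0}\|^2\approx\|\phi_{j,1}\|^2\approx\tfrac12q(L_j),\qquad q(L)=\sum_s\langle P_0^sP_L^{s+L+1}\rangle_\psi .$$

The previous step gives $\sum_jq(L_j)\approx1$ for any partition into a fixed number of diverging arcs. Apply this to $M$ arcs whose lengths differ by at most one. With (10), it gives $q(\lfloor N/M\rfloor)\approx1/M$.

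Now let $L/N\to r$, with $L$ and $N-L$ diverging. The complement of an arc of length $L$ can be divided into at least $(1-r)M-2$ arcs of length $\lfloor N/M\rfloor$ and one diverging remainder. Thus $q(L)\le r+2/M$ in the limit, for every $M$. In the same way $q(N-L)\le1-r+2/M$. Since $q(L)+q(N-L)=1$, we conclude that $q(L)\approx r$. Together with (11), this proves Theorem 1. ∎

For (3), take cuts at $0$ and $R$. Probes moved by $4\ell$ commute with $O_0O_R$, so cross terms between different sectors are $\approx0$. By (11) and clustering, the sector with labels $\mu$ contributes its weight times $(-1)^{\mu_1+\mu_2}m_O^2$. The sign is $(-1)^R$ with total weight $1-r$, and the opposite with total weight $r$. This gives (3).

### 5.4 Proof of Theorem 2

It suffices to treat one arc. Indeed, the tensor product of the rank-$D$ Schmidt projectors of $m$ arcs has rank $D^m$, and it discards at most the sum of the individual weights. We may also assume that $A$ and $B$ are longer than any given constant, since otherwise the Schmidt rank is bounded. Below, "rank" means Schmidt rank across $A|B$, and constants are independent of $N$, $A$ and the low-lying eigenvalue $E$.

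**Step 1. There are $\eta\in(0,1]$ and $D_0$ such that every unit vector $u$ with $\|(H_N-E)u\|\le\eta$ lies within $1/4$ of a vector of rank at most $D_0$.**

Such a vector has bounded energy. By Lemma 2, for each $\varepsilon$ there is $D$ such that a vacuum on any interval has weight at most $\varepsilon$ outside a projector $\Pi$ of dimension at most $D$.

For odd $N$, Lemma 1 and (9) provide cuts $x,y$, within a distance $M(\varepsilon)$ of the two ends of $A$, with $\langle\Gamma_x\rangle_u,\langle\Gamma_y\rangle_u\le17\varepsilon^2$. Write $u=\sum_{s,s'}P^s_xP^{s'}_yu$. In each of the four terms $Qu$, one of the two arcs between $x$ and $y$ is neutral. Lemma 4, applied on its interior $X$ with $O=1-\Pi$, gives

$$\|(1-\Pi)Qu\|^2\le C(\varepsilon+\eta).$$

The set $X$ differs from $A$ or from $B$ by at most $2(M+\ell+1)$ sites. Therefore $\Pi Qu$ has rank at most $Dd^{2(M+\ell+1)}$.

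For even $N$, apply Lemma 1 to $\Gamma+\Gamma_{-4\ell}+(P^0-P^0_{-4\ell})^2$. It provides a position $x\in B$, farther than $6\ell$ from $A$, at which this operator has expectation at most $37\varepsilon^2$. With $y=x+N-4\ell$ we have $u=\sum_sP^s_xP^s_yu+O(\varepsilon)$. In both terms the arc $(x,y]$ is neutral and $X\supset A$. The same estimate then applies with $\Pi$ on $A$.

In both cases, taking $\varepsilon$ and $\eta$ small proves the claim.

**Step 2. The approximant can be given bounded energy.**

Let $\Pi_A$ and $\Pi_B$ project onto $H_A\le E_*$ and $H_B\le E_*$. By (6) and Markov's inequality, $\|(1-\Pi_A\Pi_B)u\|\le1/4$ for a large constant $E_*$. Applying $\Pi_A\Pi_B$ does not increase the rank. Hence $u$ lies within $1/2$ of a vector $\varphi$ with

$$\operatorname{rank}\varphi\le D_0,\qquad\|(H_N-E)\varphi\|\le C\|\varphi\|.\tag{12}$$

**Step 3. Iteration makes the error exponentially small.**

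Put $T=4/\eta$ and

$$F=\frac1T\int_0^Te^{it(H_N-E)}dt .$$

Then $\|F\|\le1$, $\|(H_N-E)F\|\le\eta/2$ and $F\psi=\psi$.

Every vector $v$ admits a decomposition $Fv=\varphi+v'$, with $\varphi$ obeying (12) and $\|v'\|\le\|v\|/2$. If $\|Fv\|\le\|v\|/2$, take $\varphi=0$. Otherwise apply Steps 1 and 2 to $Fv/\|Fv\|$.

Starting from $v_0=\psi$, write $Fv_{j-1}=\varphi_j+v_j$. After $k$ steps,

$$\psi=F^k\psi=\sum_{j=1}^kF^{k-j}\varphi_j+v_k,\qquad\|v_k\|\le2^{-k},\qquad\sum_j\|\varphi_j\|\le3.\tag{13}$$

**Step 4. The rank grows at most exponentially.**

The vector $F^{k-j}\varphi_j$ is an average of $e^{it(H_N-E)}\varphi_j$ over $t\in[0,kT]$. By (12), rounding $t$ to a grid of spacing $2^{-k}$ costs at most $C2^{-k}\|\varphi_j\|$. The grid has at most $kT2^k+1$ points.

Put $H'=H_A+H_B$ and write $e^{itH_N}=Z(t)e^{itH'}$. The factor $e^{itH'}$ preserves the rank, and

$$\dot Z(t)=iZ(t)\,e^{itH'}(H_N-H')e^{-itH'} .$$

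By the Lieb–Robinson bound, the generator can be replaced by a Hermitian operator supported within distance $R$ of the two cuts. For $t\le kT$ this changes $Z(t)$ by at most $CkTe^{vkT-R}$, which is below $2^{-k}$ for some $R=O(k)$. The truncated unitary multiplies the rank by at most $d^{O(k)}$.

By (13), $\psi$ therefore lies within $C2^{-k}$ of a vector of rank at most $kD_0(kT2^k+1)d^{O(k)}\le e^{C'k}$. The Schmidt truncation is the best approximation of a given rank, so

$$\sum_{i>e^{C'k}}\lambda_i\le C^24^{-k}\quad\text{for all }k\ge1 .$$

This is the claim, with $\kappa=(\log4)/C'$ for one arc. ∎

### 5.5 Proof of Theorem 3

We use the sequences and notation of Section 5.3. Recall that the $\ell^1$ distance between ordered spectra is at most the trace-norm distance between the matrices.

**Odd $N$.** Let $P^A_\mu$ and $P_\mu^B$ be obtained from $P_\mu$ by moving every probe by $4\ell$ into $A$ and into $B$, respectively. By (10), $P_\mu\psi\approx P^A_\mu P^B_\mu\psi$. Hence

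$$\psi\approx\sum_{j,s}P^A_{\mu(j,s)}P^B_{\mu(j,s)}\psi .$$

Different terms have orthogonal supports both in $A$ and in $B$. The Schmidt spectrum of the sum is therefore the union of their spectra.

The spectrum of the term $(j,s)$ can be computed on whichever of $A$ and $B$ does not contain $I_j$. That set consists of $m$ intervals in the complement of $I_j$, and their endpoints are the $2m$ cuts. By Theorem 1, the reduced density matrix there is $\approx r_j/2$ times that of a vacuum with labels $\mu(j,s)$. Lemma 2 now gives (4).

**Even $N$.** Take $x=c_1-4\ell$ and $y=x+N-4\ell$, so that $X\supset A$. By (10), $P^s_xP^s_y\psi\approx P^s_x\psi$, and by Lemma 1 this vector has squared norm $\approx1/2$. Lemma 4 gives

$$\rho_A\approx\tfrac12(\rho_A^0+\rho_A^1).$$

A probe inside $A$ separates the two terms, up to errors $\approx0$. Lemma 2 again gives (4).

**Entropies.** Theorem 2 implies $\lambda_i\le Ci^{-1-\kappa}$ uniformly, and the limiting lists inherit this bound. Dominated convergence then applies to $\sum_i\lambda_i^\alpha$ for $\alpha>1/(1+\kappa)$, and to $-\sum_i\lambda_i\log\lambda_i$. In particular $S_0$ and $S_1$ are finite.

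The strings $\mu(j,0)$ and $\mu(j,1)$ differ at every cut. Each cut thus contributes $(S_0+S_1)/2$ to the entropy of (4), and the weights $r_j/2$ contribute $\log2-\sum_jr_j\log r_j$. This is (5). The even case is computed in the same way. ∎

### 5.6 The hypotheses for the XYZ chain

A rotation about $z$ allows us to take $\gamma>0$. Share the field in (2) equally between adjacent bonds. The lowest eigenvalue of a bond is $\Delta-\sqrt{h^2+\gamma^2}$ in the even-parity sector and $-\Delta-1$ in the odd one.

These coincide on the factorizing surface. There the bond ground space is spanned by $\xi_+\otimes\xi_-$ and $\xi_-\otimes\xi_+$, where

$$\xi_\pm\propto|\!\uparrow\rangle\pm p\,|\!\downarrow\rangle,\qquad p^2=\frac{\gamma}{h+\sqrt{h^2+\gamma^2}} .$$

The open chain is thus frustration free, and its ground space is spanned by the two alternating products. Such chains are uniformly gapped [22,23]. The two products are exchanged by $\tau$, and also by the rotation $\theta$ of all spins by $\pi$ about $z$. Rotating every second spin makes them translation invariant.

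We use the stability theorem of Nachtergaele, Sims and Young [24, Section 8], which covers gapped frustration-free chains whose matrix product ground states are permuted by an on-site symmetry. In our case it reads as follows. For every $\theta$-invariant finite-range perturbation $\Psi$, small enough in a fixed weighted norm, the states $\omega^\Psi_s=\omega_s\circ\zeta^\Psi$ are distinct pure ground states of the perturbed chain and satisfy (A1).

Here $\zeta^\Psi$ is the quasi-adiabatic automorphism [25], whose generator is a fixed weighted time integral of the evolved perturbation. For translation-invariant $\Psi$ it therefore commutes with $\tau$ and $\theta$. By the Lieb–Robinson bound and dominated convergence, $\zeta^\Psi(O)$ is continuous in $\Psi$ at fixed range.

It remains to check (A2). Let $\nu$ be a translation-invariant minimizer for $\Phi+\Psi$, and let $O$ be local, Hermitian and $\theta$-invariant. For small real $z$, the state $\bar\omega^{\Psi+zO}$ is a translation-invariant ground state, so it minimizes the energy density of $\Phi+\Psi+zO$ [19]. Combining the two minimum properties gives

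$$z\,\big(\bar\omega^{\Psi+zO}(O)-\nu(O)\big)\le0 .$$

Letting $z\to0$ from both sides yields $\nu(O)=\bar\omega^\Psi(O)$. Hence $\frac12(\nu+\nu\circ\theta)=\bar\omega^\Psi$, and so $\nu\le\omega_0^\Psi+\omega_1^\Psi$. A state dominated by the sum of two inequivalent pure states is a mixture of them. Translation invariance forces equal weights, which proves (A2). ∎
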